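# A short proof that a Hermite-type matrix weight is not a Darboux transformation of scalar weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bono Parisi and Pacharoni proved that a certain $2\times2$ solution of the matrix Bochner problem is not a noncommutative bispectral Darboux transformation of a direct sum of classical weights. We give a one-page proof from the definitions. It rests on one fact: a nonzero polynomial orthogonal to all polynomials of degree less than $m$, for two different translates of a Gaussian, has degree at least $2m$. The same fact also determines the algebra $\mathcal D(W)$.

## 1. Introduction

Fix real numbers $a,b\neq0$, and let

$$
W(x)=e^{-x^2}\begin{pmatrix}e^{2bx}+a^2x^2&ax\\ ax&1\end{pmatrix},\qquad x\in\mathbb R .
$$

The case $a=b=1$ is due to Castro and Grünbaum [6]. Let $P_n$ be the monic orthogonal matrix polynomials for $\langle P,Q\rangle=\int PWQ^*\,dx$. All integrals are over $\mathbb R$.

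Matrix differential operators act on the right: $P\cdot\sum_j\partial^jF_j=\sum_jP^{(j)}F_j$. We write scalar operators on the left, as usual. Thus a $2\times1$ operator $v$ is a pair of scalar operators $v_1,v_2$, and it acts on a row $r=(r_1,r_2)$ by $r\cdot v=v_1r_1+v_2r_2$.

Let $W_0$ be another $2\times 2$ weight, with monic orthogonal polynomials $R_n$. Following [1, 4], $W$ is a *noncommutative bispectral Darboux transformation* of $W_0$ if

$$
C_nP_n=R_n\cdot\mathfrak D F^{-1},\qquad
\widetilde C_nR_n=P_n\cdot\widetilde F^{-1}\widetilde{\mathfrak D}. \tag{1}
$$

Here $F,\widetilde F$ are matrix polynomials, and $C_n,\widetilde C_n$ are constant matrices, nonsingular for almost every $n$. The operators $\mathfrak D,\widetilde{\mathfrak D}$ have polynomial coefficients and lie in the right Fourier algebra of $W_0$. We will not need the Fourier algebra condition.

The main theorem of [1] (Theorem 1.2 there) says that $W$ is not such a transformation of any direct sum of classical scalar weights.

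### Previous proofs

I know of three.

1. Bono Parisi and Pacharoni [1] compute the algebra $\mathcal D(W)$ of differential operators having the $P_n$ as eigenfunctions. They use recursions for the coefficients and the theorem that $\mathcal D(W)$ is a finitely generated module over its center. They then apply the classification theorem of Casper and Yakimov [4].

2. The same authors [2] treat Hermite, Laguerre and Jacobi families of every size. They use adjoints and Fourier algebras to embed $\mathcal D(W)$ in the algebra of a diagonal weight. They then study leading coefficients, using the known structure of the scalar algebras.

3. The most direct proof is due to Bono Parisi, Pacharoni and Zurrián [3, §4.2]. They show that no nonzero operator with polynomial coefficients intertwines the $P_n$ with the orthogonal polynomials of a scalar weight $w$ on $\mathbb R$. They form the formal adjoint of such an operator with respect to $w$ and $W$, and examine which quotients of weights are rational. The essential input is that this adjoint again has polynomial coefficients. That rests on the adjoint theorem of Grünbaum and Tirao [5, Corollary 4.5] and on a regularity assumption on the weights [3, §2].

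### What is new

We prove the following statement, in which no second weight appears.

**Theorem 1.** *Let $v$ be a nonzero $2\times1$ differential operator with rational coefficients. Then, for all but finitely many $n$, the two entries of $P_n\cdot v$ are linearly independent over $\mathbb C$.*

The main theorem of [1] follows at once.

**Corollary 2.** *$W$ is not a noncommutative bispectral Darboux transformation of any direct sum of scalar weights, classical or not.*

*Proof.* For such a direct sum, $R_n=\operatorname{diag}(p_n,q_n)$. Suppose (1) holds. Let $v$ and $c_n$ be the first columns of $\widetilde F^{-1}\widetilde{\mathfrak D}$ and $\widetilde C_n$. Then $P_n\cdot v=c_np_n$ has linearly dependent entries, so $v=0$ by Theorem 1. Hence $c_n=0$, contradicting the nonsingularity of $\widetilde C_n$. ∎

The proof of Theorem 1, in Section 2, uses integration by parts and a count of the zeros of a polynomial. It does not use the algebra $\mathcal D(W)$, the adjoint theorem, the classification theorem, or any formula or differential equation for the $P_n$. It also requires no assumption on the regularity or support of the scalar weights.

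Section 3 is not needed for the main theorem. It shows that the same method recovers the stronger results about $W$ in [1] and [3].

The coordinates $(y,z)$ below come from the factorization of $W$ used in [1]. Treating a Darboux transformation one column at a time appears in [3, Theorem 4.1]. Lemma 3(b) is the known normality property of multiple Hermite polynomials (see [7, 8]), and we include its proof. The new step is to eliminate the scalar polynomials and reduce the problem to that property.

## 2. Proof of Theorem 1

For real $c$, put $w_c(x)=e^{-x^2+2cx}$ and

$$
O_c(m)=\Big\{f\in\mathbb C[x]:\ \int x^jf\,w_c\,dx=0\ \text{ for }0\le j<m\Big\}.
$$

**Lemma 3.**

(a) *If $f\in O_c(m)$, then $xf$ and $f'$ lie in $O_c(m-1)$.*

(b) *A nonzero $f\in O_c(m)$ has degree at least $m$. A nonzero $f\in O_0(m)\cap O_b(m)$ has degree at least $2m$.*

*Proof.* (a) The claim for $xf$ is clear. For $f'$, integrate by parts and note that $(x^jw_c)'$ is $w_c$ times a polynomial of degree $j+1$.

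(b) Put

$$
G(t)=\int f(x+t)\,e^{-x^2}dx=\int f(x)\,e^{-(x-t)^2}dx .
$$

The first expression shows that $G$ is a polynomial of the same degree as $f$. The second shows that $G^{(j)}(c)=\int fg_jw_c\,dx$ for a polynomial $g_j$ of degree $j$. So $f\in O_c(m)$ implies that $(t-c)^m$ divides $G$. Both claims follow, since $b\ne0$. ∎

Let $V_n$ be the two-dimensional complex vector space spanned by the rows of $P_n$. It consists of the polynomial rows $r$ of degree at most $n$ with $\int x^j\,rW\,dx=0$ for $0\le j<n$. To a row $r=(r_1,r_2)$ we attach the coordinates

$$
y=r_1,\qquad z=axr_1+r_2 .
$$

**Lemma 4.** *Let $n\ge1$ and $0\neq r\in V_n$. Then $y\in O_b(n-1)$ and $z\in O_0(n)$, and both are nonzero.*

*Proof.* We have $rW=(yw_b+axzw_0,\ zw_0)$. So orthogonality says that

$$
\int x^jz\,w_0\,dx=0,\qquad \int x^jy\,w_b\,dx=-a\int x^{j+1}z\,w_0\,dx\qquad(0\le j<n). \tag{2}
$$

This gives $z\in O_0(n)$ and $y\in O_b(n-1)$.

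Now we use $a\neq0$. If $y=0$, then $z=r_2$ has degree at most $n$, and $z\in O_0(n+1)$ by (2). If $z=0$, then $axy=-r_2$, so $y$ has degree at most $n-1$, and $y\in O_b(n)$ by (2). In either case Lemma 3(b) gives $y=z=0$, contrary to $r\ne0$. ∎

*Proof of Theorem 1.* Multiplying $P_n\cdot v$ by a common denominator, we may assume that $v$ has polynomial coefficients. In our coordinates,

$$
r\cdot v=Ay+Bz,\qquad\text{where } Af=v_1f-v_2(axf),\quad B=v_2 .
$$

Choose $k$ so that $A$ and $B$ are linear combinations of the operators $f\mapsto x^if^{(j)}$ with $i+j\le k$. Then $A$ and $B$ raise degrees by at most $k$. By Lemma 3(a), they map $O_c(m)$ into $O_c(m-k)$.

Suppose that the entries of $P_n\cdot v$ are dependent for infinitely many $n$. For each such $n\geq 1$, some nonzero $r\in V_n$ satisfies $r\cdot v=0$. Let $y_n,z_n$ be its coordinates. By Lemma 4,

$$
Ay_n=-Bz_n\ \in\ O_b(n-1-k)\cap O_0(n-1-k).
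$$

This polynomial has degree at most $n+k$, which is less than $2(n-1-k)$ once $n>3k+2$. For such $n$, Lemma 3(b) gives

$$
Ay_n=Bz_n=0 .
$$

By Lemmas 4 and 3(b), $y_n$ and $z_n$ are nonzero and have degree at least $n-1$. So each of $A$ and $B$ annihilates polynomials of arbitrarily large degree. A nonzero scalar differential operator has a finite-dimensional kernel. Hence $A=B=0$, and so $v=0$, a contradiction. ∎

This completes the proof of the main theorem.

## 3. Two complements

### 3.1 Intertwiners in the other direction

Theorem 1 rules out operators that take the $P_n$ to scalar polynomials. It also rules out operators going the other way. Together these statements contain the result of [3, §4.2]. They also show that, for a diagonal $W_0$, each identity in (1) is impossible on its own.

**Corollary 5.** *Let $u_1,u_2$ be scalar differential operators with rational coefficients, and let $p_n$ be polynomials with $\deg p_n=n$. If $(u_1p_n,u_2p_n)\in V_n$ for infinitely many $n$, then $u_1=u_2=0$.*

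*Proof.* Let $s\geq 0$ bound the orders of $u_1$ and $u_2$. Consider the map $(v_1,v_2)\mapsto v_1u_1+v_2u_2$ on pairs of operators of order at most $s$ with rational coefficients. It is $\mathbb C(x)$-linear, from a space of dimension $2s+2$ to one of dimension $2s+1$. So its kernel contains some $v\ne0$, and this $v$ annihilates every row $(u_1p_n,u_2p_n)$.

By Theorem 1, $v$ is injective on $V_n$ for large $n$. Thus $u_1p_n=u_2p_n=0$ for infinitely many $n$, which forces $u_1=u_2=0$. ∎

### 3.2 The algebra $\mathcal D(W)$

The algebra $\mathcal D(W)$ consists of the $2\times2$ differential operators $E$ with polynomial coefficients such that $P_n\cdot E=\Lambda_nP_n$ for all $n$, with constant matrices $\Lambda_n$. Equivalently, $E$ preserves every $V_n$. Put

$$
D=\partial^2I+\partial\begin{pmatrix}-2x+2b&-2abx+2a\\0&-2x\end{pmatrix}+\begin{pmatrix}-2&0\\0&0\end{pmatrix}.
$$

**Theorem 6** (first proved in [1]). $\mathcal D(W)=\mathbb C[D]$.

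*Proof.* Put $K=-D/2$ and

$$
h_cf=-\tfrac12f''+(x-c)f'=-\frac{(w_cf')'}{2w_c}.
$$

The operator $h_c$ is symmetric for $w_c$. The monic Hermite polynomials $H_n$ are orthogonal for $w_0$ and satisfy $h_0H_n=nH_n$.

*Step 1: $K\in\mathcal D(W)$.* Direct computation gives

$$
r\cdot K=\big((h_b+1)r_1,\ a(bx-1)r_1'+h_0r_2\big),\qquad h_0(xy)=x(h_b+1)y+(bx-1)y'.
$$

So in our coordinates $K$ acts by

$$
(y,z)\mapsto\big((h_b+1)y,\ h_0z\big).
$$

Since $rWr^*=|y|^2w_b+|z|^2w_0$, the operator $K$ is symmetric for $W$. It does not raise the degree of $r$, so it preserves every $V_n$.

*Step 2: every $E\in\mathcal D(W)$ is diagonal in these coordinates.* Write its action as

$$
(y,z)\mapsto(\tilde y,\tilde z)=(L_1y+M_1z,\ M_2y+L_2z).
$$

The four scalar operators have polynomial coefficients. Choose $k$ for them as in the proof of Theorem 1.

Let $n\ge 1$ and $0\ne r\in V_n$. Since $r\cdot E\in V_n$, Lemmas 4 and 3(a) show that

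$$
M_1z=\tilde y-L_1y\qquad\text{and}\qquad M_2y=\tilde z-L_2z
$$

both lie in $O_0(n-1-k)\cap O_b(n-1-k)$. Their degrees are at most $n+1+k$, so they vanish for $n>3k+3$ by Lemma 3(b). As before, this forces $M_1=M_2=0$.

*Step 3: $E$ is a polynomial in $K$.* The operator $E$ preserves each $V_0+\dots+V_n$, so it does not raise degrees. Since $(0,g)\cdot E=(0,L_2g)$, neither does $L_2$. Thus

$$
L_2x^n=p(n)x^n+\text{lower terms}.
$$

Here $p$ is a polynomial, because $x^i(x^n)^{(j)}=n(n-1)\cdots(n-j+1)\,x^{n+i-j}$.

For $n\ge1$, Lemma 4 shows that $r\mapsto z$ maps $V_n$ injectively into $\operatorname{span}(H_n,H_{n+1})$. By dimension, it is onto. Hence $L_2$ preserves these planes. It therefore preserves the intersections $\mathbb CH_n$ of consecutive planes, and

$$
L_2H_n=p(n)H_n=p(h_0)H_n\qquad(n\ge2).
$$

So $L_2-p(h_0)$ has infinite-dimensional kernel and is zero.

Finally, let $n\ge 1$ and $0\neq r\in V_n$. The row $r\cdot(E-p(K))$ lies in $V_n$ and has $z$-coordinate zero, so it vanishes by Lemma 4. Thus $L_1-p(h_b+1)$ annihilates polynomials $y$ of arbitrarily large degree and is also zero. Therefore $E=p(K)$. ∎

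In particular, $W$ solves the matrix Bochner problem. Since $D^j$ has order $2j$ and leading coefficient $I$, the algebra $\mathcal D(W)$ is a polynomial ring and has no zero divisors. So it is not full in the sense of [4], as fullness requires two nonzero elements with product zero.

## References

1. I. Bono Parisi and I. Pacharoni, *Singular examples of the matrix Bochner problem*, arXiv preprint, March 2023.
2. I. Bono Parisi and I. Pacharoni, *Singular solutions of the matrix Bochner problem: the $N$-dimensional cases*, arXiv:2411.00798.
3. I. Bono Parisi, I. Pacharoni and I. Zurrián, *On a new equivalence relation for matrix-valued orthogonal polynomials*, arXiv:2407.20994.
4. W. R. Casper and M. Yakimov, *The matrix Bochner problem*, Amer. J. Math. 144 (2022); arXiv:1803.04405.
5. F. A. Grünbaum and J. Tirao, *The algebra of differential operators associated to a weight matrix*, Integral Equations Operator Theory 58 (2007).
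6. M. M. Castro and F. A. Grünbaum, *The algebra of differential operators associated to a family of matrix-valued orthogonal polynomials: five instructive examples*, Int. Math. Res. Not. (2006).
7. A. I. Aptekarev, A. Branquinho and W. Van Assche, *Multiple orthogonal polynomials for classical weights*, Trans. Amer. Math. Soc. 355 (2003).
8. P. M. Bleher and A. B. J. Kuijlaars, *Integral representations for multiple Hermite and multiple Laguerre polynomials*, Ann. Inst. Fourier 55 (2005).
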